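\documentclass{article}
\usepackage{theorem}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand*\re{\mathbb{R}}
\newcommand*\delomega{\partial\Omega}
\newcommand*\cA{\mathcal{A}}


\begin{document}

\title{The Isoperimetric Problem With Two Power Densities and the Best Hardy Sobolev Constants in $\re^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For all $p>-1$ and $q>-2$ we find the best constant $\mu$, and all extremal sets, in the inequality
$$
  \mu\left(\frac{q+2}{2\pi}\int_{\Omega}|x|^qdx\right)^{\frac{p+1}{q+2}}
  \leq\frac{1}{2\pi}\int_{\delomega}|x|^pd\sigma
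$$
for connected sets $\Omega\subset\re^2$ whose closure contains the origin. The case $q=0$ is a theorem of Csat\'o. Centered discs are optimal if and only if $q\leq p^2/(p+1)$. For larger $q$ the optimal shape is unique: it is a smooth unduloid if $(2p+1)q<2p^2$ and a disc pinched at the origin otherwise. If $q\leq 2p$, the inequality needs no geometric restriction on $\Omega$. This proves the conjecture of D\'iaz, Harman, Howe and Thompson on sectors with density, and gives the best constant in every planar $L^1$ Hardy-Sobolev inequality with power weights, also where symmetry is broken. The proof combines a calibration with an explicit formula for the Laplace transform of a period function.
\end{abstract}

\section{Introduction}

Let $p>-1$ and $q>-2$. Our first result is that the inequality
\begin{equation}\label{eq:intro}
  \left(\frac{q+2}{2\pi}\int_{\Omega}|x|^qdx\right)^{\frac{p+1}{q+2}}
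  \leq\frac{1}{2\pi}\int_{\delomega}|x|^pd\sigma
\end{equation}
holds for all bounded connected open sets $\Omega\subset\re^2$ with piecewise $C^1$ boundary and $0\in\Omega$ if and only if
$$
  q\leq q_1:=\frac{p^2}{p+1}.
$$
Here $\sigma$ is arc length. For $q=0$, \eqref{eq:intro} is the main result of Csat\'o \cite{Csato1}. The left side is nondecreasing in $q$, so the case $q=q_1$ improves that result for every $p\neq0$. We also solve the problem for $q>q_1$, where the minimizers are not radial. A second transition occurs at
$$
  q_2:=\frac{2p^2}{2p+1}\quad\text{if }p>-\tfrac12,\qquad q_2:=+\infty\quad\text{if }p\leq-\tfrac12 .
$$
For $q_1<q<q_2$ the minimizer is a smooth set surrounding the origin, and for $q\geq q_2$ it has the origin on its boundary. In both cases it is unique up to rotations and dilations.

Most earlier work concerns the problem without restrictions on $\Omega$, which has a positive infimum only if $q\leq2p$. There, \eqref{eq:intro} was proved in various ranges by Betta, Brock, Mercaldo and Posteraro \cite{BBMP}, D\'iaz, Harman, Howe and Thompson \cite{DHHT}, Csat\'o \cite{Csato1}, Chiba and Horiuchi \cite{CH}, and Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite{ABCMP}. Centered discs are unstable for $q>q_1$, see \cite{DHHT,ABCMP}. McGillivray \cite{McG} reached the whole range $q\leq\min\{q_1,2p\}$. Very recently Fan, Li and Zhang \cite{FLZ} proved the corresponding result in $\re^n$, $n\geq3$, for $p\geq0$. These two papers settle when centered balls are optimal, but do not identify the minimizers when they are not. Nonradial minimizers in the plane are known for $q=p>0$ (Dahlberg, Dubbs, Newkirk and Tran \cite{DDNT}) and more generally for $0<p\leq q\leq2p$ (\cite{DHHT}, Proposition 4.21).

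As far as we know, two regions have remained open, and Theorem \ref{thm:main} covers both. The first is $p>0$, $q_1<q<p$. It is the subject of Conjecture 4.22 in \cite{DHHT}, which predicts the transition at $q_2$. The second is $q>\max\{0,2p\}$. Here the constraints of \cite{Csato1} are indispensable, and the results on unrestricted sets give no information. We treat only the plane. In higher dimensions these constraints do not rescue the inequality with $q=0$ and $1-n<p<0$, see \cite{Csato2}.

The proof uses neither conformal maps nor existence and regularity theory. We compare a given Jordan curve with the solution of the Euler-Lagrange equation that has the same smallest and largest distance to the origin. The comparison is a pointwise Cauchy-Schwarz inequality, a classical device for rotationally symmetric problems (compare Schmidt \cite{Schmidt}). It reduces the problem to minimizing a function of one variable, whose derivative is governed by the angular period of these solutions. The role of the period was recognized in \cite{DHHT}, where the conjecture is reduced to bounds on it, and the lower bound needed for $q\leq\min\{q_1,2p\}$ is a main step in \cite{McG}. Our main new ingredient is Lemma \ref{lem:period}: the period is monotone for all exponents. We prove this by computing its Laplace transform, which is a quotient of Gamma functions. The same argument gives a stability estimate with optimal exponents (Theorem \ref{thm:stability}).

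Section 3 contains three applications. We prove the conjecture of \cite{DHHT} on the two transition angles for sectors with density. We then return to the two applications in \cite{Csato1}: we obtain the best constant in the $L^1$ Hardy-Sobolev inequality for all admissible exponents, and we strengthen the weighted version of Flucher's estimate.

\section{A Weighted Isoperimetric Inequality}

Let $\cA$ be the class of nonempty bounded open sets in $\re^2$ whose boundary is a finite union of disjoint rectifiable Jordan curves. Let $\cA_0$ consist of the connected $\Omega\in\cA$ with $0\in\overline{\Omega}$. We write
$$
  a=p+1,\qquad b=q+1-p,\qquad m=a+b=q+2,
$$
$$
  P(\Omega)=\int_{\delomega}|x|^pd\sigma,\qquad V(\Omega)=m\int_\Omega|x|^qdx,\qquad
  Q(\Omega)=\frac{P(\Omega)}{2\pi}\left(\frac{V(\Omega)}{2\pi}\right)^{-\frac am}.
$$
The quotient $Q$ is invariant under rotations and dilations, and equals $1$ on centered discs.

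To describe the other extremal sets, suppose that $b>0$ and put
$$
  \lambda_*=\max_{r>0}\,(r^a-r^m)=\frac bm\left(\frac am\right)^{\frac ab},\qquad
  \xi_\lambda(r)=r^b+\lambda r^{-a}.
$$
For $\lambda<\lambda_*$ the set $\{r>0:|\xi_\lambda(r)|<1\}$ is an interval $(r_-,r_+)$, with $r_\pm=r_\pm(\lambda)$. If $\lambda>0$, the $r_\pm$ are the two roots of $r^a-r^m=\lambda$. If $\lambda=0$, the interval is $(0,1)$. If $\lambda<0$, then $\xi_\lambda'>0$ and $r_\pm^m\mp r_\pm^a=|\lambda|$. Define
\begin{align*}
  F(\lambda)&=2\pi\max\{\lambda,0\}+2\int_{r_-}^{r_+}r^{a-1}\sqrt{1-\xi_\lambda^2}\,dr,
  &F(\lambda_*)&=2\pi\lambda_*,\\
  \theta_\lambda(r)&=\int_r^{r_+}\frac{\xi_\lambda(\rho)}{\sqrt{1-\xi_\lambda(\rho)^2}}\,\frac{d\rho}{\rho},
  &\Theta(\lambda)&=\theta_\lambda(r_-)\quad(\lambda\neq0).
\end{align*}
For $\lambda\neq0$ the $r_\pm$ are simple zeros of $1-\xi_\lambda^2$. The substitution $r=r_-+(r_+-r_-)\sin^2u$ therefore shows that $\Theta$ is finite and continuous.

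If $\lambda>0$ and $\Theta(\lambda)=\pi$, the two arcs given in polar coordinates by $\theta=\pm\theta_\lambda(r)$, $r_-\leq r\leq r_+$, form a Jordan curve. We call its interior $U_\lambda$ an \emph{unduloid}. It is smooth, because along the boundary $t=\log r$ is a $C^2$ solution of $t_{\theta\theta}=\frac12\partial_t\,[\xi_\lambda(e^t)^{-2}]$. If $\lambda=0$ and $b>1/2$, the same two arcs bound the \emph{pinched disc}
$$
  U_0=\left\{re^{i\theta}:\ |\theta|<\frac{\pi}{2b},\ 0<r<(\cos b\theta)^{1/b}\right\}.
$$

Our main theorem is the following. We leave out the classical case $p=q=0$, in which $\mu=1$ and all discs are extremal.

\begin{theorem}\label{thm:main}
Let $p>-1$, $q>-2$ and $(p,q)\neq(0,0)$. Then
\begin{equation}\label{eq:main}
  \mu\left(\frac{q+2}{2\pi}\int_{\Omega}|x|^qdx\right)^{\frac{p+1}{q+2}}
  \leq\frac{1}{2\pi}\int_{\delomega}|x|^pd\sigma\qquad\text{for all }\Omega\in\cA_0,
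\end{equation}
where the best constant $\mu=\mu(p,q)$ and the cases of equality are as follows.
\smallskip

(i) If $q\leq q_1$, then $\mu=1$. Equality holds exactly for the discs centered at the origin.
\smallskip

(ii) If $q_1<q<q_2$, there is a unique $\lambda_0\in(0,\lambda_*)$ with $\Theta(\lambda_0)=\pi$, and
$$
  \mu=\left(\frac{F(\lambda_0)}{2\pi\lambda_*}\right)^{\frac bm}<1.
$$
Equality holds exactly for the rotations and dilations of $U_{\lambda_0}$.
\smallskip

(iii) If $q\geq q_2$, then $b>1/2$ and
$$
  \mu=\left(\frac{\Gamma\left(\frac{a}{2b}\right)}{4\sqrt{\pi}\,b\,\lambda_*\,\Gamma\left(\frac{a}{2b}+\frac32\right)}\right)^{\frac bm}<1.
$$
Equality holds exactly for the rotations and dilations of $U_0$.
\smallskip

(iv) If $q\leq2p$, then \eqref{eq:main} holds for all $\Omega\in\cA$. If $q<2p$, no further cases of equality arise in $\cA$.
\end{theorem}

\begin{remark}\label{rem:main}
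(a) In (iii) the constant remains optimal, but is not attained, if we require $0\in\Omega$. Indeed, $Q(U_0\cup B_\delta(0))\to Q(U_0)$ as $\delta\to0$.
\smallskip

(b) If $q>2p$, a unit disc at a large distance $R$ from the origin has $Q$ of order $R^{(2p-q)/m}$, which tends to $0$. Adding a sufficiently small disc about the origin hardly changes $Q$. So neither of the two conditions defining $\cA_0$ can be omitted.
\smallskip

(c) The remaining exponents $p\leq-1$ are elementary (for $q=0$ see \cite{Csato2}). If $0\in\Omega$ and $\rho(\theta)$ is the distance to the first boundary point in direction $\theta$, then $P\geq\int_0^{2\pi}\rho^ad\theta$ and $V\geq\int_0^{2\pi}\rho^md\theta$. Since $y\mapsto y^{a/m}$ is now convex and nonincreasing, Jensen's inequality gives \eqref{eq:intro} for all $q>-2$.
\end{remark}

We begin with the monotonicity of the period. Step 2 of the proof uses a convexity argument which is familiar from the study of completely monotonic quotients of Gamma functions; see the survey \cite{QiGuo}.

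\begin{lemma}\label{lem:period}
Let $a,b>0$. If $a=b$, then $\Theta\equiv\pi/a$ on $(0,\lambda_*)$. If $a\neq b$, then $\Theta$ is strictly decreasing on $(0,\lambda_*)$,
$$
  \lim_{\lambda\downarrow0}\Theta(\lambda)=\frac\pi2\left(\frac1a+\frac1b\right),\qquad
  \lim_{\lambda\uparrow\lambda_*}\Theta(\lambda)=\frac{\pi}{\sqrt{ab}},
$$
and there is $c>0$ such that $\Theta(\lambda)\geq\pi/\sqrt{ab}+c(\lambda_*-\lambda)$ on $(0,\lambda_*)$.
\end{lemma}

\begin{proof}
\textit{Step 1.} Put $T(\tau)=\Theta(\lambda_*e^{-\tau/b})$ for $\tau>0$. We compute
$$
  \widehat T(w)=\int_0^\infty e^{-w\tau}T(\tau)\,d\tau,\qquad w>0 .
$$
All integrands below are positive. By the definition of $\Theta$,
$$
  \lambda_*^{bw}\,\widehat T(w)
  =b\int_0^{\lambda_*}\int_{r_-}^{r_+}\lambda^{bw}\frac{\xi_\lambda(r)}{\sqrt{1-\xi_\lambda(r)^2}}\,\frac{dr}{r}\,\frac{d\lambda}{\lambda}.
$$
The variables $X=r^b$, $Z=\lambda r^{-a}$ map the domain of integration diffeomorphically onto the triangle $\Delta=\{X,Z>0,\ X+Z<1\}$, and
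$$
  \xi_\lambda(r)=X+Z,\qquad\lambda^b=X^aZ^b,\qquad \frac{dX\,dZ}{XZ}=b\,\frac{dr\,d\lambda}{r\lambda}.
$$
Setting $X=yu$ and $Z=y(1-u)$, we obtain
$$
  \lambda_*^{bw}\,\widehat T(w)
  =\int_\Delta\frac{X^{aw-1}Z^{bw-1}(X+Z)}{\sqrt{1-(X+Z)^2}}\,dX\,dZ
  =\frac{\Gamma(aw)\Gamma(bw)}{\Gamma(mw)}\int_0^1\frac{y^{mw}\,dy}{\sqrt{1-y^2}}.
$$
By the duplication formula we have, for $k>0$,
$$
  \int_0^1\frac{y^{k}\,dy}{\sqrt{1-y^2}}
  =\frac{\sqrt\pi\,\Gamma(\frac{k+1}2)}{k\,\Gamma(\frac k2)}
  =\frac{2^{1-k}\pi\,\Gamma(k)}{k\,\Gamma(\frac k2)^2}.
$$
Since $\lambda_*^b=a^ab^bm^{-m}$, this gives
\begin{equation}\label{eq:laplace}
  \widehat T(w)=\frac{2\pi}{mw}\;\frac{(m/2)^{mw}}{a^{aw}\,b^{bw}}\;\frac{\Gamma(aw)\,\Gamma(bw)}{\Gamma(mw/2)^2}.
\end{equation}

\textit{Step 2.} Binet's first formula (\cite{WW}, Section 12.31) states that, for $y>0$,
$$
  \Gamma(y)=\sqrt{2\pi}\,y^{y-\frac12}e^{-y}\exp\left(\int_0^\infty e^{-yu}\,\frac{h(u)}{u}\,du\right),\qquad
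  h(u)=\frac12-\frac1u+\frac1{e^u-1}.
$$
The function $h(u)/u$ is bounded on $(0,\infty)$ and tends to $1/12$ as $u\to0$. We insert the formula into \eqref{eq:laplace}. As $m=a+b$, the exponential prefactors cancel and
\begin{equation}\label{eq:binet}
  \widehat T(w)=\frac{\pi}{\sqrt{ab}}\,\frac{e^{\widehat\varphi(w)}}{w},\qquad
  \varphi(\tau)=\frac1\tau\left[h\Big(\frac\tau a\Big)+h\Big(\frac\tau b\Big)-2h\Big(\frac{2\tau}{a+b}\Big)\right].
\end{equation}
The function $\varphi$ is bounded and continuous, and it vanishes identically if $a=b$. Next,
$$
  \frac{d}{dy}\,h\Big(\frac1y\Big)=-1+\left(\frac{z}{\sinh z}\right)^2,\qquad z=\frac1{2y},
$$
is strictly increasing in $y>0$. Thus $y\mapsto h(1/y)$ is strictly convex. Evaluating it at $a/\tau$, at $b/\tau$ and at their midpoint, we find that for $a\neq b$
\begin{equation}\label{eq:phi}
  \varphi>0\ \text{ on }(0,\infty);\qquad\text{moreover}\quad \varphi(0+)=\frac{(a-b)^2}{12\,abm}>0 .
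\end{equation}

\textit{Step 3.} Let $\varphi^{*k}$ be the $k$-fold convolution of $\varphi$ on $(0,\infty)$, and let $g=\sum_{k\geq1}\varphi^{*k}/k!$. If $M=\sup\varphi$, then $0\leq\varphi^{*k}(\tau)\leq M^k\tau^{k-1}/(k-1)!$. Hence $g$ is locally bounded, $g\geq\varphi$, and $\widehat g=e^{\widehat\varphi}-1$ by Tonelli's theorem. A continuous function is determined by its Laplace transform, so \eqref{eq:binet} implies
$$
  T(\tau)=\frac{\pi}{\sqrt{ab}}\left(1+\int_0^\tau g(u)\,du\right).
$$
This proves the claim for $a=b$. For $a\neq b$ it shows that $T$ is strictly increasing and that $T(0+)=\pi/\sqrt{ab}$. By \eqref{eq:phi}, $T(\tau)-T(0+)$ is at least a positive multiple of $\min\{\tau,1\}$, and hence of $\lambda_*-\lambda=\lambda_*(1-e^{-\tau/b})$. Finally, monotone convergence, \eqref{eq:laplace} and $y\Gamma(y)\to1$ as $y\to0$ give
$$
  \lim_{\tau\to\infty}T(\tau)=\lim_{w\downarrow0}w\widehat T(w)=\frac{2\pi}{m}\,\frac{(m/2)^2}{ab}=\frac\pi2\left(\frac1a+\frac1b\right).
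$$
The lemma is proved.
\end{proof}

The next lemma relates $\Theta$ to $F$. The sign of $\Theta$ for negative $\lambda$ is also used in \cite{McG}, where it is obtained by a different computation.

\begin{lemma}\label{lem:F}
Let $a,b>0$. The function $F$ is continuous on $(-\infty,\lambda_*]$, and
\begin{equation}\label{eq:Fprime}
  F'=2(\pi-\Theta)\ \text{ on }(0,\lambda_*),\qquad F'=-2\Theta\ \text{ on }(-\infty,0).
\end{equation}
If $a\geq b$ and $\lambda<0$, then $F(\lambda)\geq F(0)$, with strict inequality if $a>b$.
\end{lemma}

\begin{proof}
The integral in $F$ is the integral over $r\in(0,\infty)$ of $r^{a-1}\sqrt{\max\{1-\xi_\lambda^2,0\}}$. It is continuous in $\lambda$ by dominated convergence. For fixed $r$ the integrand is absolutely continuous in $\lambda$, with derivative $-\xi_\lambda/(r\sqrt{1-\xi_\lambda^2})$ where $|\xi_\lambda|<1$, and $0$ almost everywhere else. Fubini's theorem and the continuity of $\Theta$ give \eqref{eq:Fprime}.

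Let $\lambda<0$. We use $y=\xi_\lambda(r)\in[-1,1]$ as variable and set $k(y)=r\xi_\lambda'(r)>0$. Then
$$
  \Theta(\lambda)=\int_0^1\frac{y}{\sqrt{1-y^2}}\left(\frac1{k(y)}-\frac1{k(-y)}\right)dy .
$$
Both $r^b$ and $r^{-a}$ solve $(r\partial_r)^2\xi=(b-a)\,r\partial_r\xi+ab\,\xi$. Therefore $kk'=(b-a)k+aby$, and
$$
  k(y)^2-k(-y)^2=2(b-a)\int_{-y}^yk(u)\,du .
$$
So $\Theta(\lambda)>0$ if $a>b$, and $\Theta(\lambda)=0$ if $a=b$. The last claim now follows from \eqref{eq:Fprime}.
\end{proof}

We come to the geometric part of the argument.

\begin{proposition}\label{prop:calibration}
Let $a,b>0$. Let $U$ be the interior of a rectifiable Jordan curve which is not a circle centered at the origin. After a dilation of $U$, there is $\lambda<\lambda_*$ such that
\begin{equation}\label{eq:radii}
  \min_{\partial U}|x|=r_-(\lambda),\qquad\max_{\partial U}|x|=r_+(\lambda),
\end{equation}
and $\lambda$ is positive, zero or negative according as $0\in U$, $0\in\partial U$ or $0\notin\overline U$. For such a $\lambda$,
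\begin{equation}\label{eq:key}
  Q(U)\geq\left(\frac{F(\lambda)}{F(\lambda_*)}\right)^{\frac bm}.
\end{equation}
If $\lambda>0$ and $\Theta(\lambda)=\pi$, or if $\lambda=0$ and $b>1/2$, then equality holds if and only if $U$ is a rotation of $U_\lambda$.
\end{proposition}

\begin{proof}
\textit{Step 1.} The quotient $r_-(\lambda)/r_+(\lambda)$ is continuous and vanishes at $\lambda=0$. It tends to $1$ as $\lambda\uparrow\lambda_*$, and also as $\lambda\to-\infty$, where $r_\pm\sim|\lambda|^{1/m}$. It therefore takes every value in $(0,1)$ both for a positive and for a negative $\lambda$. This proves the first assertion. From now on we write $\xi=\xi_\lambda$ and assume, as we may, that $P(U)<\infty$.
\smallskip

\textit{Step 2.} Parametrize $\partial U$ counterclockwise by arc length. In polar coordinates, $r'^2+r^2\theta'^2=1$ almost everywhere. Green's formula gives
\begin{equation}\label{eq:green}
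  V(U)=\int_{\partial U}r^m\theta'\,d\sigma .
\end{equation}
To justify this at the origin, apply the formula to $\chi(r/\delta)r^md\theta$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$, and let $\delta\to0$. The error in the area integral is $O(\delta^m)$, and the boundary integrand is dominated by a multiple of $r^{p}$.

By \eqref{eq:radii} we have $|\xi(r)|\leq1$ on $\partial U\setminus\{0\}$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
  1\geq\xi(r)\,r\theta'+\sqrt{1-\xi(r)^2}\,|r'| .
\end{equation}
We multiply by $r^{a-1}$, use $r^a\xi(r)=r^m+\lambda$, and integrate. If $\lambda\neq0$, then $\int\theta'd\sigma$ is $2\pi$ for $\lambda>0$ and $0$ for $\lambda<0$, by the choice of the sign of $\lambda$. If $\lambda=0$, this term is absent. Let $N(\rho)$ be the number of points of $\partial U$ with $|x|=\rho$. By \eqref{eq:green} and the area formula,
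$$
  P(U)\geq V(U)+2\pi\max\{\lambda,0\}+\int_{r_-}^{r_+}\rho^{a-1}\sqrt{1-\xi(\rho)^2}\,N(\rho)\,d\rho .
$$
Since the curve is closed, $N\geq2$ on $(r_-,r_+)$. Together with the weighted inequality of arithmetic and geometric means, this yields
\begin{equation}\label{eq:chain}
  P(U)\geq V(U)+F(\lambda)
  \geq\left(\frac{mV(U)}{a}\right)^{\frac am}\left(\frac{mF(\lambda)}{b}\right)^{\frac bm}
  =V(U)^{\frac am}\left(\frac{F(\lambda)}{\lambda_*}\right)^{\frac bm},
\end{equation}
which is \eqref{eq:key}. The second inequality is an equality if and only if $bV(U)=aF(\lambda)$. Hence equality holds in \eqref{eq:key} if and only if
\begin{equation}\label{eq:equality}
  r\theta'=\xi(r)\ \text{ and }\ |r'|=\sqrt{1-\xi(r)^2}\ \text{ a.e.},\qquad N=2\ \text{ a.e. in }(r_-,r_+),
\end{equation}
and in addition $aP(U)=mV(U)$.
\smallskip

\textit{Step 3.} Suppose now that $\lambda$ is as in the last assertion. The set $U_\lambda$ satisfies \eqref{eq:equality} by construction. Consequently
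$$
  P(U_\lambda)=2\int_{r_-}^{r_+}\frac{r^{a-1}}{\sqrt{1-\xi^2}}\,dr,\qquad
  V(U_\lambda)=2\int_{r_-}^{r_+}\frac{r^{m-1}\xi}{\sqrt{1-\xi^2}}\,dr .
$$
From $a\xi+r\xi'=mr^b$ we get
$$
  \frac{d}{dr}\left(r^a\sqrt{1-\xi^2}\right)=\frac{ar^{a-1}-mr^{m-1}\xi}{\sqrt{1-\xi^2}} .
$$
The function in parentheses vanishes at both $r_-$ and $r_+$. Thus $aP(U_\lambda)=mV(U_\lambda)$, and $U_\lambda$ gives equality in \eqref{eq:key}.

Conversely, assume that $U$ gives equality. A point with $r=r_-$ and a point with $r=r_+$ divide $\partial U$ into two arcs. On each arc $r$ is monotone, since otherwise $N>2$ on an interval. By \eqref{eq:equality}, the part of $\partial U$ in $\{r_-<r<r_+\}$ consists of a rotated copy of each of the curves $\theta=\pm\theta_\lambda(r)$. The rest of $\partial U$ consists of possibly degenerate arcs of the circles $r=r_\pm$, traversed counterclockwise. Let $\delta\geq0$ be their total angle.

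If $\lambda>0$, then $2\pi=2\Theta(\lambda)+\delta$, so $\delta=0$. If $\lambda=0$, only an arc of the unit circle can occur. By \eqref{eq:green}, $P(U)=P(U_0)+\delta$ and $V(U)=V(U_0)+\delta$. Then $aP(U)=mV(U)$ forces $a\delta=m\delta$, so again $\delta=0$. In both cases $U$ is a rotation of $U_\lambda$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:main}).]
In Steps 1 to 3 we assume that $b>0$.
\smallskip

\textit{Step 1 (The minimum of $F$).} Direct computation shows that
$$
  ab\leq1\iff q\leq q_1,\qquad\qquad \frac1a+\frac1b>2\iff(2p+1)q<2p^2 .
$$
If $q>q_1$, the second condition is equivalent to $q<q_2$. The excluded case $p=q=0$ is $a=b=1$. We apply Lemma \ref{lem:period} and \eqref{eq:Fprime}.

In case (i), either $ab<1$ or $a\neq b$, so $\Theta>\pi$ on $(0,\lambda_*)$. Thus $F$ is strictly decreasing on $[0,\lambda_*]$, and we put $\lambda_0=\lambda_*$.

In case (ii), $\Theta$ decreases strictly from a limit above $\pi$ to a limit below $\pi$. So $\Theta(\lambda_0)=\pi$ for exactly one $\lambda_0\in(0,\lambda_*)$, and $F'$ changes sign there from negative to positive.

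In case (iii), $ab>1$ and $1/a+1/b\leq2$. Hence $b>1/2$ and $\Theta<\pi$ on $(0,\lambda_*)$. Thus $F$ is strictly increasing on $[0,\lambda_*]$, and we put $\lambda_0=0$. Note that
$$
  F(0)=2\int_0^1r^{a-1}\sqrt{1-r^{2b}}\,dr=\frac{\sqrt\pi\,\Gamma\left(\frac a{2b}\right)}{2b\,\Gamma\left(\frac a{2b}+\frac32\right)} .
$$

In all three cases $\lambda_0$ is the unique minimum point of $F$ on $[0,\lambda_*]$, and the constant in the theorem is $\mu=(F(\lambda_0)/F(\lambda_*))^{b/m}$. In particular $\mu<1$ in cases (ii) and (iii).
\smallskip

\textit{Step 2 (Parts (i), (ii), (iii)).} Let $\Omega\in\cA_0$ with $P(\Omega)<\infty$, and let $U$ be the interior of its outer boundary curve. Then $\Omega\subset U$ and $\partial U\subset\delomega$. So $0\in\overline U$ and $Q(\Omega)\geq Q(U)$, with strict inequality unless $\Omega=U$. If $U$ is a centered disc, then $Q(U)=1\geq\mu$. Otherwise Proposition \ref{prop:calibration} provides $\lambda\in[0,\lambda_*)$ with
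$$
  Q(U)\geq\left(\frac{F(\lambda)}{F(\lambda_*)}\right)^{\frac bm}\geq\mu ,
$$
and the last inequality is strict unless $\lambda=\lambda_0$. In case (i) it is therefore always strict. In cases (ii) and (iii), the last assertion of the proposition shows that $Q(U)=\mu$ exactly for the rotations and dilations of $U_{\lambda_0}$.
\smallskip

\textit{Step 3 (Part (iv)).} The condition $q\leq2p$ means $b\leq a$. By Lemma \ref{lem:F}, $\lambda_0$ then minimizes $F$ on all of $(-\infty,\lambda_*]$, and it is the only minimum point if $q<2p$. Hence Step 2 applies to every connected $\Omega\in\cA$.

Suppose that $\Omega$ has components $\Omega_1,\dots,\Omega_l$ with $l\geq2$, and let $U_1',\dots,U_l'$ be the interiors of their outer boundary curves. These curves are distinct components of $\delomega$. Since $0<a/m<1$,
$$
  \frac{P(\Omega)}{2\pi}\geq\sum_{i=1}^l\frac{P(U_i')}{2\pi}
  \geq\mu\sum_{i=1}^l\left(\frac{V(\Omega_i)}{2\pi}\right)^{\frac am}
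  >\mu\left(\frac{V(\Omega)}{2\pi}\right)^{\frac am}.
$$

\textit{Step 4 (The case $b\leq0$).} We use the monotonicity in $q$, as in \cite{ABCMP}. Let $q'>q$, and let $B=B_R(0)$ satisfy $\int_B|x|^q=\int_\Omega|x|^q$. Then
$$
  \int_\Omega|x|^{q'}dx-\int_B|x|^{q'}dx
  =\int_{\re^2}(\chi_\Omega-\chi_B)\left(|x|^{q'-q}-R^{q'-q}\right)|x|^qdx\geq0 .
$$
So the left side of \eqref{eq:intro} is nondecreasing in $q$, that is, $Q(\Omega)$ is nonincreasing in $q$. If $b\leq0$, then $q\leq p-1<\min\{q_1,2p\}$. Choose $q'$ strictly between $p-1$ and $\min\{q_1,2p\}$. Parts (i) and (iv) for $q'$, including the case of equality, imply the same statements for $q$.
\end{proof}

In the range where discs are optimal, the proof also gives an inequality of Bonnesen type. For $q=0$ and $p>0$, stability in terms of the measure of the symmetric difference is known; see Fusco and La Manna \cite{FL}.

\begin{theorem}\label{thm:stability}
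Let $p>-1$, $-2<q\leq q_1$ and $(p,q)\neq(0,0)$. Put $\kappa=2$ if $q<q_1$ and $\kappa=4$ if $q=q_1$. There is $c=c(p,q)>0$ such that every simply connected $\Omega\in\cA_0$ with $0\in\Omega$ satisfies
$$
  Q(\Omega)\geq1+c\left(1-\frac{\min_{\delomega}|x|}{\max_{\delomega}|x|}\right)^{\kappa}.
$$
The exponent $\kappa$ cannot be lowered.
\end{theorem}

\begin{proof}
By Step 4 above we may assume $b>0$, and we may assume that $\Omega$ is not a centered disc. Take $\lambda\in(0,\lambda_*)$ from Proposition \ref{prop:calibration}. By \eqref{eq:key}, \eqref{eq:Fprime} and Lemma \ref{lem:period},
$$
  Q(\Omega)^{\frac mb}-1\geq\frac{1}{\pi\lambda_*}\int_\lambda^{\lambda_*}(\Theta(u)-\pi)\,du\geq c\,(\lambda_*-\lambda)^{\kappa/2}.
$$
The maximum of $r^a-r^m$ is nondegenerate, so $1-r_-/r_+\leq C(\lambda_*-\lambda)^{1/2}$ for $\lambda$ near $\lambda_*$. After enlarging $C$ this holds on $(0,\lambda_*)$, and the estimate follows.

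For the sets $\{r<e^{\varepsilon\cos\theta}\}$, the quotient $Q$ is a smooth even function of $\varepsilon$. Expanding $P$ and $V$ gives $Q=1+\frac14(1-ab)\varepsilon^2+O(\varepsilon^4)$, while the quotient of the radii is $e^{-2|\varepsilon|}$. So $\kappa$ is optimal.
\end{proof}

\section{Applications: Sectors With Density, Hardy-Sobolev Inequalities and Flucher's Estimate}

Consider the sector of angle $\theta_0>0$ with density $r^s$, $s>0$, for both area and perimeter. The two edges do not count as perimeter. It is proved in \cite{DHHT}, Sections 2 and 4, that isoperimetric regions exist, and that each is bounded by one of three curves: a circular arc about the origin, an undulary (a nonconstant positive polar graph of constant generalized curvature), or a semicircle through the origin with its diameter on an edge. The transition angles in the next theorem were conjectured there (see Section 1.1 and Open Question 1.5 (1) of that paper). The first of them also follows from \cite{McG}. The second, and the uniqueness of the undulary, appear to be new.

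\begin{theorem}\label{thm:sector}
Let $s>0$. The isoperimetric curve in the sector of angle $\theta_0$ with density $r^s$ is unique up to dilation and reflection of the sector. It is
\smallskip

(i) a circular arc about the origin if $\theta_0\leq\dfrac{\pi}{\sqrt{s+1}}$,
\smallskip

(ii) an undulary if $\dfrac{\pi}{\sqrt{s+1}}<\theta_0<\dfrac{\pi(s+2)}{2(s+1)}$,
\smallskip

(iii) a semicircle through the origin if $\theta_0\geq\dfrac{\pi(s+2)}{2(s+1)}$.
\end{theorem}

\begin{proof}
We use the change of variables of \cite{DHHT}. Put $b=\theta_0/\pi$ and $a=(s+1)b$. The map $z\mapsto z^b$ sends the upper half plane onto the sector. Up to constant factors, the weighted length and area pull back to those with densities $|z|^{a-1}$ and $|z|^{a+b-2}$. Since $a>b$, these exponents satisfy $q<2p$.

Pull back an isoperimetric region and reflect it in the real axis. By the description above we obtain a set $\Omega\in\cA$. The upper half of the extremal set of Theorem \ref{thm:main} is a competitor, so $Q(\Omega)\leq\mu$. By Theorem \ref{thm:main} (iv), $\Omega$ is itself one of the extremal sets. Unless it is a disc centered at the origin, its farthest point from the origin is unique, and hence lies on the real axis. This gives the uniqueness. Finally, $ab\leq1$ means $\theta_0\leq\pi/\sqrt{s+1}$, and $1/a+1/b\leq2$ means $\theta_0\geq\pi(s+2)/(2s+2)$. The upper half of $\partial U_0$ is mapped to the semicircle $r=\cos\theta$.
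\end{proof}

Next we consider the $L^1$ case of the inequalities of Caffarelli, Kohn and Nirenberg \cite{CKN},
\begin{equation}\label{eq:HS}
  \left(\int_{\re^2}|u|^{\frac{q+2}{p+1}}|x|^qdx\right)^{\frac{p+1}{q+2}}\leq C\int_{\re^2}|\nabla u|\,|x|^pdx .
\end{equation}
For $p>-1$ it holds for all $u\in C_c^\infty(\re^2)$, with some constant, exactly when $p-1\leq q\leq2p$. The best constant for $q=0$ was found in \cite{Csato1}. Its value for $q_1<q<p$, and Part (ii) below for $q>0$, do not follow from the results quoted in the introduction.

\begin{theorem}\label{thm:HS}
Let $p>-1$, $q\geq p-1$ and
$$
  C=\frac{1}{\mu(p,q)}\,(2\pi)^{-\frac{q+1-p}{q+2}}\,(q+2)^{-\frac{p+1}{q+2}} .
$$

(i) If $q\leq2p$, then \eqref{eq:HS} holds for all $u\in C_c^\infty(\re^2)$.
\smallskip

(ii) If $q>2p$, then \eqref{eq:HS} holds for all $u\in C_c^\infty(\re^2)$ such that $\{|u|>t\}$ is connected and contains the origin whenever $0<t<\max|u|$.
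\smallskip

(iii) In both cases $C$ is the best constant.
\end{theorem}

\begin{proof}
The passage from sets to functions is the standard one, as in \cite{Csato1}, Proposition 5. By Sard's theorem, for almost every $t\in(0,\max|u|)$ the set $\Omega_t=\{|u|>t\}$ belongs to $\cA$, and in case (ii) to $\cA_0$. Since $m/a\geq1$, Minkowski's inequality, Theorem \ref{thm:main} and the coarea formula bound the left side of \eqref{eq:HS} by
$$
  \int_0^\infty\left(\int_{\Omega_t}|x|^qdx\right)^{\frac am}dt\leq C\int_0^\infty P(\Omega_t)\,dt=C\int_{\re^2}|\nabla u|\,|x|^pdx .
$$

For (iii), note that there are sets $\Omega=\{r<\rho(\theta)\}$, with $\rho$ smooth and positive, for which $Q(\Omega)$ is arbitrarily close to $\mu$. Discs and unduloids are of this form. In the remaining case we mollify the positive Lipschitz radial function of $U_0\cup B_\delta(0)$. Take $u=\eta(r/\rho(\theta))$, where $\eta$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[1+\varepsilon,\infty)$. Its superlevel sets are dilations of $\Omega$, so $u$ is admissible. As $\varepsilon\to0$, the two integrals in \eqref{eq:HS} converge to $\int_\Omega|x|^qdx$ and $P(\Omega)$.
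\end{proof}

Finally, let $G_{\Omega,x}$ be the Green's function of $-\Delta$ in $\Omega$ with pole $x$. The case $\beta=q=0$ of the following estimate is due to Flucher \cite{Flucher}, and the case $q=0$ is Theorem 8 (i) of \cite{Csato1}. Its left side is nondecreasing in $q$, so it improves the latter for all $0<\beta<2$.

\begin{theorem}\label{thm:flucher}
Let $\Omega\subset\re^2$ be a smooth bounded connected open set with $0\in\Omega$, and let $x\in\Omega$. If $0\leq\beta<2$ and $-2<q\leq\beta^2/(4-2\beta)$, then
$$
  \left(\frac{q+2}{2\pi}\int_\Omega|y|^qdy\right)^{\frac{2-\beta}{q+2}}
  \leq\frac1{4\pi^2}\int_{\delomega}\frac{d\sigma(y)}{|y|^\beta\,|\nabla G_{\Omega,x}(y)|}.
$$
\end{theorem}

\begin{proof}
We argue as in \cite{Csato1}. For $p=-\beta/2$ we have $q_1=\beta^2/(4-2\beta)$, so \eqref{eq:intro} holds. Since $\int_{\delomega}|\nabla G_{\Omega,x}|\,d\sigma=1$, the Cauchy-Schwarz inequality gives
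$$
  \left(\int_{\delomega}|y|^{-\beta/2}d\sigma\right)^2\leq\int_{\delomega}\frac{d\sigma(y)}{|y|^\beta\,|\nabla G_{\Omega,x}(y)|}.
$$
It remains to combine this with the square of \eqref{eq:intro}.
\end{proof}

\end{document}
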